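# Partial injections and the homotopy groups of symmetric spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwede showed that the injection monoid $M$ acts on the naive homotopy groups of a symmetric spectrum, that the action is trivial exactly for semistable spectra, and that its homology is the $E^2$-term of a spectral sequence converging to the true homotopy groups. We give short proofs. The new result behind the spectral sequence is that every symmetric spectrum $X$ is level equivalent to the $M$-homotopy orbits of an explicit spectrum whose true homotopy groups are the naive homotopy groups of $X$.

## 1. Introduction

Spaces are pointed, compactly generated and weak Hausdorff. Let $\omega=\{1,2,\dots\}$ and $\mathbf n=\{1,\dots,n\}$. Let $M$ be the monoid of injections $\omega\to\omega$, and let $d\in M$ be the map $d(i)=i+1$.

The *naive* homotopy groups of a symmetric spectrum $X$ are $\pi_kX=\operatorname{colim}_n\pi_{k+n}X_n$. Write $[X,Y]$ for morphisms of symmetric spectra after inverting level equivalences. A map $X\to Y$ is a *stable equivalence* if $[Y,E]\to[X,E]$ is bijective for every $\Omega$-spectrum $E$. There is a functorial stable equivalence $j\colon X\to LX$ to an $\Omega$-spectrum [HSS, MMSS]. The *true* homotopy groups are $\pi^t_kX=\pi_kLX$. The spectrum $X$ is *semistable* if
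$$c=j_*\colon\pi_kX\to\pi_k^tX$$
is bijective for all $k$.

The following theorem collects the main results of [S1], namely Construction 1.2, Proposition 4.1 and (5.1).

**Theorem A (Schwede).** *Let $X$ be any symmetric spectrum.*

**(a)** *$M$ acts naturally on $\pi_kX$. The action is tame: for each class $x$ there is an $n$ such that $fx=x$ whenever $f$ fixes $\mathbf n$ pointwise.*

**(b)** *$X$ is semistable if and only if $M$ acts trivially on $\pi_*X$, if and only if $d$ acts surjectively on $\pi_*X$.*

**(c)** *There is a natural, strongly convergent half-plane spectral sequence*
$$E^2_{p,q}=\operatorname{Tor}_p^{\mathbb Z[M]}(\mathbb Z,\pi_qX)\ \Longrightarrow\ \pi^t_{p+q}X,$$
*with $d^r$ of bidegree $(-r,r-1)$ and edge map induced by $c$.*

### Earlier proofs

Schwede's proof of (b) rests on four results:

1. $\pi_*$-isomorphisms are stable equivalences [HSS, 3.1.11].
2. Semistability is detected by the map $X\to\Omega\operatorname{sh}X$ [HSS, 5.6.2].
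3. A sign calculation identifies the effect of this map with $d$.
4. The operator $d$ raises exact filtration in a tame module.

Motivic and equivariant versions appear in [HH] and [H].

Schwede's proof of (c) starts from Shipley's detection theorem [Sh, §3]. It then compares two families of derived functors, using an inductive Tor-vanishing lemma. A later variant (see [S2, §I.8]) resolves $X$ by wedges of free spectra instead. That variant needs the naive homotopy groups of free spectra as $M$-modules, the same vanishing lemma, and a convergence argument for the resolution.

### What is new

Section 3 proves (b) directly from the definitions, using none of the four results above. They are replaced by one formula for the homotopy groups of a telescope and two short formal arguments.

Section 4 proves the following statement, which I have not found in the literature.

**Theorem B.** *For every symmetric spectrum $X$ there is a symmetric spectrum $T$ with an $M$-action, and an $M$-invariant map $\varepsilon\colon T\to X$, both natural in $X$, such that:*

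**(i)** *the induced map $T_{hM}\to X$ from the homotopy orbits is a level equivalence;*

**(ii)** *there is a natural $M$-linear isomorphism $\pi_kX\cong\pi^t_kT$, under which $\varepsilon_*$ becomes $c$.*

The two parts come from describing a partial injection by its domain and by its image. Part (c) of Theorem A is then the ordinary homotopy orbit spectral sequence, whose $E^1$-term is the bar complex. It needs no detection theorem, no comparison of derived functors, no naive homotopy groups of free spectra and no separate convergence argument. Theorem B also gives a second proof of (b), so Sections 2 and 4 alone prove all of Theorem A.

### Borrowed ideas

Indexing homotopy groups on finite subsets is standard in equivariant homotopy theory; see [H]. Lemma 1 is a support argument in the style of [SS, §2]. The telescope in Section 3 is a form of the functor $R^\infty$ of [HSS], and the last step of that section is akin to their retraction argument. Lemma 2 is due to Strickland for $A=\emptyset$ [S1, Lemma 5.2], and the general case is in [SS, §3]. Theorem B is close in spirit to J. Smith's description of homotopy colimits over finite sets and injections as $M$-homotopy orbits [Sh, Proposition 2.2.9]. None of these results is assumed below.

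## 2. The action

We evaluate symmetric spectra on finite sets in the usual way: $X(A)=\operatorname{Bij}(\mathbf n,A)_+\wedge_{\Sigma_n}X_n$ for $|A|=n$. Let $S^A$ be the smash product of circles indexed by $A$. A symmetric spectrum is then a functor on finite sets and bijections, together with natural, associative and unital maps
$$\sigma\colon X(A)\wedge S^{B\setminus A}\to X(B)\qquad(A\subset B).$$

For $k\in\mathbb Z$ and $A$ finite, consider the group of stable homotopy classes
$$\pi_k(X;A)=\{S^k\wedge S^A,X(A)\}=\operatorname{colim}_r\,[S^{r+k}\wedge S^A,\ S^r\wedge X(A)].$$
Bijections act by transport on source and target simultaneously. An inclusion $A\subset B$ sends $x$ to $\sigma\circ(x\wedge S^{B\setminus A})$. By naturality and associativity of $\sigma$, this is a functor on finite sets and injections. It extends to all sets and injections by
$$\pi_k(X;U)=\operatorname*{colim}_{A\subset U\text{ finite}}\pi_k(X;A).$$

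By the suspension isomorphism [MMSS, Theorem 7.4], the homotopy groups of a sequential spectrum are also the colimit of the stable homotopy groups of its spaces. Hence $\pi_kX=\pi_k(X;\omega)$, and $M$ acts by functoriality. This is Schwede's action, because the degree of a permutation of $S^{\mathbf n}$ is its sign.

Say that $x\in\pi_kX$ *lives on* a finite set $A\subset\omega$ if it comes from $\pi_k(X;A)$. Then $fx$ lives on $fA$ and depends only on $f|_A$. Every class lives on some finite set, which proves **Theorem A(a)**.

**Lemma 1.** *If $d$ acts surjectively on $\pi_kX$, then $M$ acts trivially. This is the case when $X$ is an $\Omega$-spectrum.*

*Proof.* Let $x$ live on $A$, let $f\in M$, and choose $n$ with $A\cup fA\subset\mathbf n$. Since $x=d^ny$ for some $y$, the class $x$ also lives on a finite set $C$ disjoint from $\mathbf n$. Choose $g\in M$ equal to $f$ on $A$ and to the identity on $C$. Then $fx=gx=x$.

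If $X$ is an $\Omega$-spectrum, all classes of $\pi_kX$ live on a single set $\mathbf n$. On that set $d$ agrees with a bijection of $\omega$, so $d$ acts bijectively. ∎

The map $c$ is $M$-linear and $LX$ is an $\Omega$-spectrum, so
$$c(fx)=c(x)\qquad\text{for all } f\in M,\ x\in\pi_kX. \tag{1}$$
In particular, $M$ acts trivially on the homotopy groups of a semistable spectrum. For (b), only the converse remains.

## 3. A trivial action implies semistability

Define a symmetric spectrum $QX$ by the mapping telescopes
$$QX(B)=\operatorname{tel}_n\ \Omega^nX(B\sqcup\mathbf n).$$
The maps in the telescope and the structure maps in $B$ are both induced by $\sigma$, and they commute by associativity. Let $\eta_X\colon X\to QX$ be the inclusion of the term $n=0$.

For $k+m\ge0$, using stable classes for the sequential spectrum $n\mapsto X(\mathbf m\sqcup\mathbf n)$ as above, we get
$$\pi_{k+m}\bigl(QX(\mathbf m)\bigr)=\operatorname{colim}_n\,[S^{k+m}\wedge S^n,\ X(\mathbf m\sqcup\mathbf n)]=\pi_k(X;\mathbf m\sqcup\omega). \tag{2}$$
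Under (2), the stabilization map of $QX$ is the map induced by the inclusion $\mathbf m\sqcup\omega\subset(\mathbf{m+1})\sqcup\omega$, since both smash with the new circle and apply $\sigma$. In the colimit, $\pi_kQX=\pi_k(X;\omega\sqcup\omega)$, and $\eta_X$ induces the map given by the inclusion of the first summand.

Now suppose that $M$ acts trivially on $\pi_*X$. Up to bijections, any injection between countably infinite sets is an element of $M$. It therefore induces an isomorphism on $\pi_k(X;-)$. Applying this to the two inclusions above shows that

> $QX$ is an $\Omega$-spectrum, and $\eta_X$ is a $\pi_*$-isomorphism.

It suffices here to check homotopy groups at the base point. For $n\ge1$ the terms of the telescopes are loop spaces and the maps involved are loop maps, so translation compatibly identifies the homotopy groups of all components.

By Lemma 1, the same conclusions hold for $E=LX$. Since $j\colon X\to E$ is a stable equivalence, there is $g\in[E,QX]$ with
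$$g\circ j=\eta_X.$$
Then $Qj\circ g\circ j=Qj\circ\eta_X=\eta_E\circ j$. Since $j^*\colon[E,QE]\to[X,QE]$ is injective,
$$Qj\circ g=\eta_E.$$
On naive homotopy groups, the first displayed equation makes $g_*$ surjective and the second makes it injective. So $j_*=g_*^{-1}(\eta_X)_*$ is bijective. This proves **Theorem A(b)**. ∎

## 4. Homotopy orbits and the spectral sequence

This section does not use Section 3. Replacing $X$ by the naturally level equivalent spectrum $|\operatorname{Sing}X|$, we make all constructions in simplicial sets. Homotopy colimits are those of Bousfield and Kan [BK]. In particular, $Y_{hM}$ is the realization of the bar construction $[s]\mapsto(M^s)_+\wedge Y$.

We use two standard facts about true homotopy groups.

**(F1)** They form a homology theory. Thus they take wedges to sums, and the skeleta of a simplicial symmetric spectrum $Y_\bullet$ give a natural, strongly convergent spectral sequence
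$$E^2_{p,q}=H_p(\pi^t_qY_\bullet)\Longrightarrow\pi^t_{p+q}|Y_\bullet|,$$
with edge map induced by $Y_0\to|Y_\bullet|$.

**(F2)** For a finite set $C\subset\omega$, let $F_CK$ be the free symmetric spectrum on $K$ in level $C$:
$$(F_CK)(B)=\bigvee_{\psi\colon C\hookrightarrow B}K\wedge S^{B\setminus\psi C}.$$
The inclusion of the summand $\psi=\mathrm{id}_C$, followed by $c$, gives an isomorphism $\{S^k\wedge S^C,K\}\cong\pi^t_kF_CK$.

Both facts express that symmetric spectra model the stable homotopy category, through the Quillen equivalence with sequential spectra [HSS, §4.2]. For $C=\mathbf n$, (F2) says that the derived unit is an equivalence on a free sequential spectrum. Other sets $C$ follow by permuting $\omega$ and using (1).

**Lemma 2.** *For a finite set $A$, let $M$ act on the set $\operatorname{Inj}(A,\omega)$ of injections by composition. The unpointed homotopy orbit space $\operatorname{Inj}(A,\omega)_{hM}$ is contractible.*

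*Proof.* This space is the nerve of the category whose objects are the injections $\varphi\colon A\to\omega$, and whose morphisms $\varphi\to\varphi'$ are the $f\in M$ with $f\varphi=\varphi'$. The functor $\varphi\mapsto\omega\setminus\varphi A$ is an equivalence to the category of countably infinite sets and injections. In that category, the natural maps $U\to U\sqcup\omega\leftarrow\omega$ connect the identity functor to a constant functor. ∎

### The spectrum $T$

For a finite set $B$, let $P(B)$ be the poset of *partial injections* from $B$ to $\omega$. Its elements are the pairs $(A,\varphi)$ with $A\subset B$ and $\varphi\colon A\hookrightarrow\omega$, ordered by extension. Put
$$T(B)=\operatorname*{hocolim}_{(A,\varphi)\in P(B)}\ X(A)\wedge S^{B\setminus A},$$
where the maps of the diagram are induced by $\sigma$.

Bijections of finite sets act by transport. For $B\subset B'$, the inclusion $P(B)\subset P(B')$ gives a structure map $T(B)\wedge S^{B'\setminus B}\to T(B')$. So $T$ is a symmetric spectrum. The monoid $M$ acts on it by $\varphi\mapsto f\varphi$, and the maps $\sigma\colon X(A)\wedge S^{B\setminus A}\to X(B)$ define an $M$-invariant map $\varepsilon\colon T\to X$.

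By definition, $T=|T_\bullet|$, where $T_p(B)$ has one wedge summand for each $p$-chain in $P(B)$. Such a chain is given by its domains $A_0\subset\dots\subset A_p$ and its last map $\varphi\colon A_p\to\omega$. We label its summand $(A_\bullet,\varphi)$. Sorting the summands **by domain** gives
$$T_p(B)=\bigvee_{A_0\subset\dots\subset A_p\subset B}\operatorname{Inj}(A_p,\omega)_+\wedge X(A_0)\wedge S^{B\setminus A_0}. \tag{3}$$

The same chain is also given by its images $C_i=\varphi A_i$ and the injection $\psi=\varphi^{-1}\colon C_p\to B$. Transport along $\varphi$ identifies its summand with $X(C_0)\wedge S^{C_p\setminus C_0}\wedge S^{B\setminus\psi C_p}$. So sorting **by image** gives an isomorphism of symmetric spectra
$$T_p\cong\bigvee_{C_0\subset\dots\subset C_p}F_{C_p}\bigl(X(C_0)\wedge S^{C_p\setminus C_0}\bigr), \tag{4}$$
where the $C_i$ are finite subsets of $\omega$.

### Proof of Theorem B(i)

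In (3), $M$ acts only on the factors $\operatorname{Inj}(A_p,\omega)$. By Lemma 2, forgetting $\varphi$ gives weak equivalences
$$T_p(B)_{hM}\longrightarrow\bigvee_{A_0\subset\dots\subset A_p\subset B}X(A_0)\wedge S^{B\setminus A_0},$$
which are simplicial in $p$. Realization commutes with homotopy orbits and preserves degreewise weak equivalences. So the first map in
$$T(B)_{hM}\longrightarrow\operatorname*{hocolim}_{A\subset B}\ X(A)\wedge S^{B\setminus A}\longrightarrow X(B)$$
is a weak equivalence. The second is one because $A=B$ is terminal. The composite is induced by $\varepsilon$. ∎

### Proof of Theorem B(ii)

Let $N_\bullet$ be the simplicial replacement of the diagram $C\mapsto\pi_k(X;C)$ on the finite subsets of $\omega$:
$$N_p=\bigoplus_{C_0\subset\dots\subset C_p}\pi_k(X;C_0).$$
Its homology groups are the derived colimits of this diagram. The poset is directed, so $H_0N=\pi_kX$ and $H_pN=0$ for $p>0$. The action on $H_0N$ is induced by $f(C_\bullet,x)=(fC_\bullet,f_*x)$.

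We define $\theta\colon N_p\to\pi^t_kT_p$. Given $(C_\bullet,x)$, choose a finite set $B$ with $C_p\subset B\subset\omega$. Let $y\in\pi_k(T_p;B)$ be the class $x\wedge S^{B\setminus C_0}$, placed in the summand $(C_\bullet,\mathrm{incl})$. Its image $[y]\in\pi_kT_p$ does not depend on $B$. Put $\theta(C_\bullet,x)=c[y]$.

*The map $\theta$ is bijective.* Take $B=C_p$ and use (4). On each summand, $\theta$ is a suspension isomorphism followed by the isomorphism of (F2).

*The map $\theta$ is simplicial.* Use the same $B$ for a chain and for its faces and degeneracies. On both sides these operators delete or repeat some $C_i$, and apply $\sigma$ when $C_0$ is deleted.

*The map $\theta$ is $M$-linear.* The endomorphism $f$ of $T_p$ moves $y$ to the summand $(C_\bullet,f|_{C_p})$ of $T_p(B)$. Transporting the result along the bijection $f\colon B\to fB$ gives the class $f_*x\wedge S^{fB\setminus fC_0}$ in the summand $(fC_\bullet,\mathrm{incl})$ of $T_p(fB)$. This transport is the action of Section 2 on $\pi_kT_p$, so by (1) it does not change the image under $c$. Hence $f_*\theta(C_\bullet,x)=\theta(fC_\bullet,f_*x)$.

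The spectral sequence (F1) for $T_\bullet$ is therefore concentrated in the column $p=0$. Its edge map is a natural $M$-linear isomorphism
$$\pi_kX=H_0N\ \cong\ \pi^t_kT.$$
Finally, $\varepsilon$ is the identity of $X(C)$ on the summand $(C,\mathrm{incl})$ of $T_0(C)$. So this isomorphism followed by $\varepsilon_*$ is $c$. ∎

### Proof of Theorem A(c)

Apply (F1) to the bar construction $[s]\mapsto(M^s)_+\wedge T$. By B(ii), its true homotopy groups form the bar complex $\mathbb Z[M]^{\otimes s}\otimes\pi_qX$, whose homology is $\operatorname{Tor}^{\mathbb Z[M]}_*(\mathbb Z,\pi_qX)$. By B(i), the abutment is $\pi^t_*X$. The edge map is induced by $\varepsilon_*=c$. ∎

### A second proof of Theorem A(b)

If $M$ acts trivially, then $E^2_{p,q}=H_p(BM;\pi_qX)$. By Lemma 2 with $A=\emptyset$, this is $\pi_qX$ for $p=0$ and zero otherwise. So the edge map $c$ is bijective. The other implications were proved in Section 2. ∎

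**Remark.** To obtain (c), Schwede proves that the derived colimits of a functor $F$ from finite sets and injections to abelian groups are $\operatorname{Tor}^{\mathbb Z[M]}_*(\mathbb Z,F(\omega))$, where $F(\omega)=\operatorname{colim}_nF(\mathbf n)$ [S1, Proposition 5.4]. We did not need this, but the same two observations prove it. Consider the double complex
$$D_{s,p}=\bigoplus_{\mathbf n_0\to\dots\to\mathbf n_p}\mathbb Z[M^s\times\operatorname{Inj}(\mathbf n_p,\omega)]\otimes F(\mathbf n_0).$$
By Lemma 2, its homology in the $s$-direction is concentrated in $s=0$, where it is the standard complex for the derived colimits of $F$. The category of injections $\mathbf n\to\omega$ is equivalent to the directed poset of finite subsets of $\omega$. So the homology in the $p$-direction is concentrated in $p=0$, where it is the bar complex of $F(\omega)$. Both complexes therefore compute the total homology of $D$.
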